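\documentclass{article}
\usepackage{amsmath,amssymb,tikz}
\begin{document}

\title{Symplectic katoptrons \\ and the hierarchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One weak doublet of fermions confined by an $Sp(4)$ gauge interaction allows
all four gauge couplings to unify, with no intermediate scale and with a
pseudo-Goldstone Higgs boson. At two loops the standard-model couplings meet
to 1\%, and unification places the new strong scale at 2.4 TeV, with a
threshold uncertainty of about a factor of 2. No other colorless, custodially
symmetric Goldstone-Higgs theory with a simple strong group does both. The
spectrum follows from an anomaly-free four-dimensional theory with one gauge
coupling and a stable proton. A natural origin for the quark and lepton masses
remains an open problem.
\end{abstract}

The discovery of a Higgs boson at 125 GeV has not explained why the weak scale
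is so small. A new strong interaction can generate a small scale naturally, but
its value remains a free parameter until the new coupling is tied to the known
ones. Triantaphyllou \cite{T1,T2} fixed it by unification. He introduced mirror
fermions, called katoptrons, with a gauge group $SU(3)_{2G}$, and found at one
loop that this group becomes strong near 1 TeV. The three measured couplings
were used up in fitting a Pati-Salam scale, the unification scale and the
unified coupling. The boundary condition on the new coupling required an
assumed hierarchy between two further couplings \cite{T2}. Moreover, the
katoptrons listed in \cite{T1} are sixteen Weyl triplets, so that $SU(3)_{2G}$
is anomalous unless half of them are conjugated, and they provide no Goldstone
candidate for the observed boson.

Other efforts go back to Ref.~\cite{FS}, and their difficulties are examined in
\cite{CS}. The work closest to ours is that of Gudnason, Ryttov and Sannino
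\cite{GRS}. They noticed that one technidoublet in a four-dimensional
representation unifies the three standard-model couplings at one loop, but
identified the group with $SU(4)$ and set the case aside. In another model they
unified the technicolor coupling as well, by enlarging its group at an adjusted
scale, above which it has the same one-loop slope as ours. In Ref.~\cite{FGR}
four couplings meet once the normalization of the new one is adjusted, and no
unified group is constructed. The orbifold model of Ref.~\cite{RVVW} contains a
confining $SO(5)$, but its Higgs field is elementary. For a pseudo-Goldstone
Higgs boson \cite{KG}, unification has been obtained for the standard-model
couplings alone \cite{ACS}, or for color and the strong group alone \cite{CVZ}.
We know of no earlier Goldstone-Higgs theory in which one gauge coupling
accounts for all four.

We consider the gauge structure
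$SU(3)_C\times SU(2)_L\times U(1)_Y\times Sp(4)_K$. There are three ordinary
generations, no light elementary scalars, and the left-handed fermions
\begin{equation}
\psi=({\bf 1},{\bf 2},0,{\bf 4}),\qquad
\psi_\pm=({\bf 1},{\bf 1},\pm\tfrac12,{\bf 4}).
\label{content}
\end{equation}
These carry no color. We keep the name katoptrons because they will have mirror
assignments under the weak factors of the unified group. Their dynamics is well
known \cite{coset} and has been studied on the lattice \cite{lat}. A condensate
breaks the flavor group $SU(4)$ to $Sp(4)$, and the five Goldstone bosons form
a Higgs doublet and a singlet. Our main result, shown in Fig.~1, is that in the
absence of threshold corrections
\begin{gather}
(\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1})=(38.79,\ 38.63,\ 39.02)
\quad\text{at}\quad \Lambda_{GUT}=4.9\times10^{13}\ \text{GeV},
\label{meet}\\
\alpha_K(\Lambda_{GUT})=\alpha_3(\Lambda_{GUT})
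\quad\Longrightarrow\quad \Lambda_K=2.4\ \text{TeV}.
\label{scale}
\end{gather}
Here $\alpha_1=\frac53\alpha_Y$, and $\Lambda_K$ is the $\overline{\rm MS}$
scale of $Sp(4)_K$. The weak mixing angle and the strong scale are thus both
outputs, whereas in \cite{T1} only the latter was. We first derive these
numbers, then show that they single out (\ref{content}), and then construct the
unified theory.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.62cm,y=0.075cm]
\draw (2,0) rectangle (15,65);
\foreach \x in {2,4,6,8,10,12,14}{\draw (\x,0)--(\x,1.5);
  \node[below] at (\x,0) {\x};}
\foreach \y in {0,20,40,60}{\draw (2,\y)--(2.2,\y);
  \node[left] at (2,\y) {\y};}
\draw[thick] (2.24,58.73)--(4,56.04)--(13.69,38.79);
\draw[thick] (2.24,29.95)--(4,31.93)--(13.69,38.63);
\draw[thick] (2.24,9.26)--(4,13.89)--(13.69,39.02);
\draw[thick] (4,3.2)--(5.73,10)--(8.44,20)--(13.69,39.02);
\draw[dashed] (3.38,0)--(3.38,65);
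\draw[dashed] (13.69,0)--(13.69,65);
\node at (7,56) {$\alpha_1^{-1}$};
\node at (6,38) {$\alpha_2^{-1}$};
\node at (5.3,23) {$\alpha_3^{-1}$};
\node at (8.3,13) {$\alpha_K^{-1}$};
\node at (8.5,-11) {$\log_{10}(\mu/{\rm GeV})$};
\end{tikzpicture}
\caption{The four inverse couplings, drawn through the values derived in the
text. The dashed lines mark $\Lambda_K$ and $\Lambda_{GUT}$.}
\end{figure}

With $a_i=\alpha_i^{-1}$ and $\alpha_t=y_t^2/4\pi$, the two-loop evolution
is \cite{MV}
\begin{equation}
\frac{da_i}{d\ln\mu}=-\frac{b_i}{2\pi}
-\frac{1}{8\pi^2}\Big(\sum_j b_{ij}\alpha_j-c_i\alpha_t\Big).
\label{rg}
\end{equation}
Up to a matching scale $m=10$ TeV we use the standard model, for which
\begin{equation}
b_i=\begin{pmatrix}41/10\\-19/6\\-7\end{pmatrix},\quad
b_{ij}=\begin{pmatrix}199/50&27/10&44/5\\ 9/10&35/6&12\\ 11/10&9/2&-26
\end{pmatrix},\quad
c_i=\begin{pmatrix}17/10\\3/2\\2\end{pmatrix}.
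\end{equation}
Above $m$ the only matter fields are Weyl fermions. If $T_i$ is the total index
of a multiplet, $C_i$ its Casimir and $A_i$ the adjoint Casimir, then
\[
b_i=-\tfrac{11}{3}A_i+\tfrac23\sum T_i,\qquad
b_{ij}=\delta_{ij}\Big(-\tfrac{34}{3}A_i^2+\tfrac{10}{3}A_i\sum T_i\Big)
+2\sum T_iC_j .
\]
For $Sp(4)$ one has $A_K=3$, and a quartet has index $1/2$ and Casimir $5/4$.
In the order $1,2,3,K$ this gives $c_i=0$ and
\begin{equation}
b_i=\begin{pmatrix}24/5\\-2\\-7\\-29/3\end{pmatrix},\qquad
b_{ij}=\begin{pmatrix}104/25&9/5&44/5&3\\ 3/5&20&12&5\\ 11/10&9/2&-26&0\\
3/10&3/2&0&-77\end{pmatrix}.
\end{equation}

It is convenient to trade $a_1$ for the combination
\[
a_X=\tfrac12(5a_1-3a_2)=\tfrac32(\alpha_Y^{-1}-\alpha_2^{-1}),
\]
and the subscript $X$ will denote the same combination of any quantity. On the
katoptrons, hypercharge acts as the generator $T_{3R}$ of a global $SU(2)_R$,
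and the strong interaction is symmetric under $L\leftrightarrow R$. The
correlators of the $T_{3L}$ and $T_{3R}$ currents are therefore equal, and they
cancel in $a_X$. This holds to all orders in $\alpha_K$ at leading order in the
electroweak couplings, and it holds for a Higgs doublet too. Hence $b_X=15$ and
$b_3=-7$ on both sides of $m$. We define $\Lambda_{GUT}$ by $a_X=a_3$, which is
the condition of Georgi, Quinn and Weinberg \cite{GQW} and is insensitive to the
non-perturbative threshold. Unification is then tested by the smallness of
$\epsilon=a_2-a_3$ at $\Lambda_{GUT}$.

Over an interval of length $\ell$ in $\ln\mu$, Eq.~(\ref{rg}) takes $a_i$ to
\begin{equation}
a_i'=a_i-\frac{b_i\ell}{2\pi}-\Delta_i,\qquad
\Delta_i=\frac{1}{8\pi^2}\Big(\sum_jb_{ij}I_j-c_iI_t\Big),
\label{step}
\end{equation}
where $I_j=\int\alpha_j\,d\ln\mu$. To this order
$I_j=\ell\ln(a_j'/a_j)/(a_j'-a_j)$ for $j=1,2,3$. For the strong group we drop
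the electroweak terms for a moment. Then $da_K/d\ln\mu=\beta(1+c/a_K)$, with
$\beta=29/6\pi=1.5385$ and $c=231/116\pi=0.634$. This integrates to
\begin{equation}
\ln\frac{\mu}{\Lambda_K}=\frac{a_K}{\beta}
-\frac{c}{\beta}\ln\frac{2(a_K+c)}{\beta},\qquad
I_K=\frac1\beta\ln\frac{a_K'+c}{a_K+c},
\label{lam}
\end{equation}
with the usual $\overline{\rm MS}$ choice of integration constant.

We start at $m_t=173.34$ GeV from $g_Y=0.35830$, $g_2=0.64779$, $y_t=0.937$ and
$g_3=1.1648$, which corresponds to $\alpha_3(M_Z)=0.1180$ \cite{But}. The
one-loop running of $y_t$ to 0.79 at $m$ gives $I_t\simeq0.24$. Table~1 lists
the self-consistent solution of (\ref{step}) and (\ref{lam}), which can be
checked by substitution.

\begin{table}[ht]
\centering
\begin{tabular}{lrrrr}
\hline
 & $1$ & $2$ & $3$ & $K$\\
\hline
$a_i(m_t)$ & 58.731 & 29.946 & 9.262 & \\
$I_i$ \ ($\ell=4.055$) & 0.071 & 0.131 & 0.355 & \\
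$\Delta_i$ & 0.043 & 0.060 & $-0.114$ & \\
\hline
$a_i(m)$ & 56.042 & 31.930 & 13.894 & 3.2\\
$I_i$ \ ($\ell=22.32$) & 0.476 & 0.635 & 0.917 & 1.52\\
$\Delta_i$ & 0.200 & 0.400 & $-0.259$ & \\
\hline
$a_i(\Lambda_{GUT})$ & 38.79 & 38.63 & 39.02 & 39.02\\
\hline
\end{tabular}
\caption{The two-loop evolution from $m_t$ to $m=10$ TeV and from $m$ to
$\Lambda_{GUT}$.}
\end{table}

In particular $a_X(m)=92.210$, and the length of the second interval follows
from
\[
\frac{22\,\ell}{2\pi}=a_X(m)-a_3(m)-\Delta_X+\Delta_3=78.316+0.100-0.259 .
\]
This gives $\ell=22.32$ and Eq.~(\ref{meet}), so that $\epsilon=-0.39$. To
express the mismatch through the mixing angle, shift $a_2$ by $x$ at fixed
electromagnetic and QCD couplings. Then $a_X$ shifts by $-3x$ and $\epsilon$ by
$37x/22$. Exact unification needs $x=0.23$, which means
$\sin^2\theta_W(M_Z)=0.233$ instead of the measured 0.231.

The electroweak terms dropped in (\ref{lam}) are restored by adding
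$(\frac3{10}I_1+\frac32I_2)/8\pi^2=0.014$ to $a_K(\Lambda_{GUT})$. One finds
\[
\ln(\Lambda_{GUT}/\Lambda_K)=25.37-1.62=23.75,\qquad
\Lambda_K=m\,e^{22.32-23.75}=2.4\ \text{TeV},
\]
which is Eq.~(\ref{scale}).

The accuracy of these results is limited by thresholds. At low energies,
lowering the effective katoptron threshold from $m$ to $\Lambda_K$ changes
$\epsilon$ by $-\frac{7}{12\pi}\ln(m/\Lambda_K)=-0.27$. By the argument above it
leaves $\Lambda_{GUT}$ and $\Lambda_K$ essentially unchanged. Superheavy
particles replace the boundary condition by $a_i=a_{GUT}+\lambda_i$. This shifts
$\ell$ by $-\frac{\pi}{11}(\lambda_X-\lambda_3)$, and therefore
\begin{equation}
\delta\ln\Lambda_K=\tfrac{8}{29}\,\delta\ell
-\tfrac{6\pi}{29}(\lambda_K-\lambda_3)
=-0.08\,(\lambda_X-\lambda_3)-0.65\,(\lambda_K-\lambda_3).
\label{thr}
\end{equation}
Differences of up to one unit between the $\lambda_i$ suffice to absorb
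$\epsilon$, and they move $\Lambda_K$ by at most a factor of about 2. This is
the uncertainty we quote. We shall see that it corresponds to superheavy masses
that are uncertain by a similar factor.

One may ask how much freedom went into the choice (\ref{content}). Consider any
simple strong group $K$, with colorless katoptrons in any $L\leftrightarrow R$
symmetric representation of $K\times SU(2)_L\times SU(2)_R$ and with $Y=T_{3R}$.
We require the representation to be real, so that the katoptrons can condense
without breaking the electroweak symmetry, as a Goldstone Higgs boson demands.
We also require their threshold $m'$ to lie between 1 and 100 TeV. Let $d$ be
twice their total $SU(2)_L$ index, so that each Weyl doublet counts once. Then
$b_2=(d-10)/3$, while $b_X$ and $b_3$ are as before. One-loop running from the
values $a_i(m)$ gives $\ell/2\pi=78.316/22=3.560$ and
\begin{equation}
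\epsilon=4.98-1.187\,d+\frac{2d-1}{12\pi}\ln\frac{m'}{m}.
\label{eps}
\end{equation}
For $d\geq6$ this is below $-1.4$. Unification to within one unit thus requires
$d<6$.

Only a few multiplets satisfy this bound. Let $r$ be the representation of $K$.
Weak isospin 1 or higher contributes at least $4\dim r\geq8$ to $d$. A multiplet
$(r,{\bf 2},{\bf n})$ contributes $n\dim r$. For $n\geq2$ this is less than 6
only for the $({\bf 2},{\bf 2},{\bf 2})$, which is pseudoreal and must appear
twice. For $n=1$, a real or complex $r$ has dimension at least 3 and must also
be doubled. There remain the multiplets $(r,{\bf 2},{\bf 1})$ with $r$
pseudoreal of dimension 2 or 4. Hence either $K=SU(2)$, or $K=Sp(4)$ with the
electroweak content (\ref{content}).

In the first case $b_K\geq-\frac{22}{3}+\frac43=-6>b_3$, so that the new
coupling stays weaker than that of QCD. In the second case one could still add
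neutral katoptrons, but any real representation has index at least 1 and raises
$b_K$ to at least $-9$. At one loop this reduces $\Lambda_K$ by a factor of at
least $\exp[2\pi\cdot39\,(\frac19-\frac3{29})]=6.5$. It then falls below
0.4 TeV, and the decay constant estimated below falls under $v=246$ GeV. Within
this class, therefore, the known couplings select the group, and the TeV scale
results from its minimal fermion content.

We turn next to the origin of the boundary condition. The scale in (\ref{meet})
is too low for any group whose gauge bosons mediate proton decay. There is also
an algebraic obstruction: no four-dimensional theory with a simple group $G$
containing $SU(3)_C$, $SU(2)_L$ and $Sp(4)_K$ with Dynkin index one yields our
spectrum, whatever its fermion representation.

To see this, note that $G$ needs complex representations and is thus $SU(N)$,
$SO(4k+2)$ or $E_6$. The semisimple part of the centralizer of an index-one
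$SU(3)$ is then $SU(N-3)$, $SO(4k-4)$ or $SU(3)^2$ respectively \cite{Dyn}. If
it contains $Sp(4)$, it is simple. All index-one $SU(2)$ subgroups of a simple
group are conjugate \cite{Dyn}, and the long-root $SU(2)$ of $Sp(4)_K$ is one of
them. Some element of $G$ commuting with color therefore maps $T_{3L}$ to a
generator $T$ of $Sp(4)_K$. With the color generator $C={\rm diag}(1,1,-2)$, the
traces over all left-handed fermions must obey
\[
{\rm Tr}\,(C^3T_{3L}^2)={\rm Tr}\,(C^3T^2).
\]
Both are of odd degree, so that superheavy fermions, which form a real
representation of the unbroken group, drop out. The three quark doublets give
$-9$ on the left. The right side vanishes, since no light fermion carries both
color and $Sp(4)_K$ charge. This is a contradiction.

We therefore use a product of equal factors with a cyclic symmetry. Such groups
were used in \cite{Wil} to allow a low unification scale, and in \cite{BMW} to
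include an additional confining interaction. We take
\begin{equation}
G=\prod_{i=0}^{5}SU(4)_i,\qquad
3\times F_i=3\times({\bf 4}_i,\bar{\bf 4}_{i+1}),\qquad
\Psi_i=({\bf 4}_i,\bar{\bf 4}_{i+2}),
\label{G}
\end{equation}
where the fermions $F_i$ and $\Psi_i$ are left-handed and indices are taken
modulo 6. The $Z_6$ symmetry $i\to i+1$ leaves a single gauge coupling. Each
factor acts on 16 quartets and 16 antiquartets, so the theory is anomaly-free.
Factor 0 is the Pati-Salam group, factors 1 and 5 contain $SU(2)_L$ and
$SU(2)_R$, and factor 3 contains $Sp(4)_K$.

Table~2 gives a $Z_6$-symmetric set of superheavy scalars and their expectation
values, all of order $\Lambda_{GUT}$. The fields $\eta$ break factors 2 and 4
completely, and reduce factors 1 and 5 to the $SU(2)$ acting on $e_1,e_2$. The
field $\chi_5$ breaks $SU(4)_0\times SU(2)_R$ to $SU(3)_C\times U(1)_Y$, with
$Y=T_{3R}+\frac16{\rm diag}(1,1,1,-3)$. The stabilizer of
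$\langle\Sigma_3\rangle$ in $SO(6)$ is $SO(5)\times\{\pm1\}$. In $SU(4)_3$ this
is the group generated by $Sp(4)_K$ and the central element $\zeta=i\,{\bf 1}$.
The other expectation values are invariant under all these subgroups. Every
non-abelian factor has index one and $\alpha_Y^{-1}=(1+\frac23)a_{GUT}$, so that
$a_1=a_2=a_3=a_K$ at tree level.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
field & representation & non-zero expectation values\\
\hline
$\eta_i$ & $3\times{\bf 4}_i$ &
 $e_2,e_3,e_4$ for $i=2,4$; \ $e_3,e_4,0$ for $i=1,5$\\
$\chi_i$ & $({\bf 4}_i,\bar{\bf 4}_{i+1})$ & $\chi_5\propto e_1\otimes\bar e_4$\\
$\Sigma_i$ & ${\bf 20}'_i$ (real) & $\Sigma_3\propto{\rm diag}(1,1,1,1,1,-5)$\\
$\phi_i$ & $(\bar{\bf 4}_i,{\bf 4}_{i+2})$ &
 $\phi_2\propto{\bf 1}$, \ $\phi_5\propto{\rm diag}(0,0,1,1)$\\
$\omega_i$ & $(\bar{\bf 6}_i,{\bf 6}_{i+1})$ &
 $\omega_1,\omega_4\propto\Omega\otimes\Omega$\\
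$\omega'_i$ & $(\bar{\bf 6}_i,{\bf 6}_{i+2})$ &
 $\omega'_2,\omega'_5\propto\Omega\otimes\Omega$\\
\hline
\end{tabular}
\caption{The scalars that break $G$. The $e_a$ are basis vectors of a quartet,
$\Omega=e_1\wedge e_2+e_3\wedge e_4$, and the ${\bf 20}'$ is a symmetric
traceless tensor of $SO(6)$.}
\end{table}

A potential with this vacuum exists. The squared distance from its orbit,
smoothed far from the orbit, is invariant and gives a mass to every scalar that
is not eaten. Under a small invariant perturbation the minimum stays unique in
the directions normal to the orbit, and so keeps its stabilizer. No tuning is
thus needed to preserve the pattern, although we have not sought a
renormalizable potential. The scalars add $25/2$ to the one-loop coefficient
$-4$ of each factor, so that $a_{GUT}$ is still about 22 at the Planck mass.

The light spectrum follows from the Yukawa terms
\[
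F_iF_{i+1}\phi_i,\qquad \Psi_i\Psi_{i+2}\phi_{i-2}^\dagger,\qquad
F_iF_i\,\omega_i,\qquad \Psi_i\Psi_i\,\omega'_i ,
\]
taken with generic couplings. The fields $\omega$ and $\omega'$ give mass to all
of $F_1$, $F_4$, $\Psi_2$ and $\Psi_5$. The field $\phi_2$ pairs $F_2$ with
$F_3$, and $\Psi_4$ with $\Psi_0$. The field $\phi_5$ pairs the
$SU(2)_L\times SU(2)_R$ singlets in $F_5$ with those in $F_0$, and the singlets
in $\Psi_1$ with those in $\Psi_3$. What remains is
\[
3\times\big[({\bf 4}_0,{\bf 2}_L)+(\bar{\bf 4}_0,{\bf 2}_R)\big]
\;+\;(\bar{\bf 4}_3,{\bf 2}_L)+({\bf 4}_3,{\bf 2}_R).
\]
These are three generations, with right-handed neutrinos, and exactly the
katoptrons (\ref{content}). The ordinary fermions come from $\bar{\bf 4}_1$ and
${\bf 4}_5$, and the katoptrons from the mirror representations ${\bf 4}_1$ and
$\bar{\bf 4}_5$. The only katoptron masses allowed by the continuous symmetries,
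$\psi\psi$ and $\psi_+\psi_-$, change sign under $\zeta$. They are thus
forbidden by a discrete gauge symmetry \cite{KW}, and no small mass parameter
has been assumed.

The superheavy fermions also show the size of the thresholds. They include 14
Dirac quartets of $Sp(4)_K$, 10 Dirac Pati-Salam quartets, and 16 Weyl doublets
of each $SU(2)$. If these three sets have masses $m_K$, $m_P$ and $m_D$, they
contribute
\[
\lambda_K=\frac{14}{3\pi}\ln\frac{\Lambda_{GUT}}{m_K},\quad
\lambda_3=\lambda_X=\frac{10}{3\pi}\ln\frac{\Lambda_{GUT}}{m_P},\quad
\lambda_2=\frac{8}{3\pi}\ln\frac{\Lambda_{GUT}}{m_D},
\]
and the bosons add similar terms. The mismatch $\epsilon=-0.39$ is removed for
instance by $m_D=1.6\,\Lambda_{GUT}$. By Eq.~(\ref{thr}), $\Lambda_K$ varies
only as $m_K^{28/29}$, so the ten decades between $\Lambda_K$ and
$\Lambda_{GUT}$ are stable against such changes.

No gauge boson of $G$ mediates proton decay. To prevent the scalars from doing
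so, we also impose the symmetries ${\bf 4}_i\to e^{i\pi/4}{\bf 4}_i$. Each field
transforms according to its indices, with $\Sigma_i$ changing sign, and the
Yukawa terms above are invariant. Combining the rotation of factor 0 with the
gauge transformation
${\rm diag}(e^{i\pi/12},e^{i\pi/12},e^{i\pi/12},e^{-i\pi/4})$ gives
${\rm diag}(e^{i\pi/3},e^{i\pi/3},e^{i\pi/3},1)$. This leaves the vacuum
invariant and acts on quarks and leptons as $(-1)^B$. The proton is therefore
stable to all orders in perturbation theory.

The masses of the ordinary fermions are not explained by the fields introduced
so far. As stressed in \cite{CS}, interactions at $\Lambda_{GUT}$ are far too
weak for this purpose, and a flavor sector near $\Lambda_K$ is needed. That
sector also determines the ratio of $v$ to the Goldstone decay constant $f$, as
well as the masses of the Higgs boson and the singlet. We do not predict these
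quantities. Our results assume, as do those of \cite{T1}, that the mechanism
which generates fermion masses has little effect on the running.

The effect can be computed for the simplest renormalizable choice, an elementary
scalar doublet with a positive mass squared of TeV size, coupled to both
ordinary fermions and katoptrons \cite{GKM}. The small katoptron masses used in
such models can come from a real singlet, odd under $\zeta$, whose expectation
value is induced by the condensate. Neither field contributes to $b_X$, $b_3$ or
$b_K$. At one loop, $\Lambda_{GUT}$ and $\Lambda_K$ are then unchanged, and
$\epsilon$ shifts by $-\ell/12\pi=-0.6$. The masses of these scalars are however
unprotected, and we have not found a natural flavor sector. Neither have we
studied the cosmology of the monopoles, the fractionally charged superheavy
fermions, or the domain walls formed when $Z_6$ and $\zeta$ break.

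A comparison with experiment requires $f/\Lambda_K$, which we can only estimate.
In two-flavor QCD the $\overline{\rm MS}$ scale is $310(20)$ MeV \cite{Fri}, so
that the vector-meson mass is about 2.5 times larger. We assume the same ratio
here, and use the $Sp(4)$ lattice result $m_V/\sqrt2f=5.72(18)(13)$ \cite{lat}.
This gives $m_V\approx6$ TeV and $f\approx0.75$ TeV, and Eq.~(\ref{thr}) allows
$f$ between about 0.4 and 1.5 TeV.

A purely composite Higgs boson couples to $W$ and $Z$ with relative strength
$\kappa_V=\sqrt{1-v^2/f^2}$. The measured value $1.005\pm0.017$ \cite{Gfit}
requires $f\gtrsim1$ TeV. Only the upper part of our range survives, which
corresponds to $\lambda_K-\lambda_3\lesssim-0.5$. This is comparable to the
threshold already needed for $\epsilon$. The free-fermion estimate of the $S$
parameter is then $(4/6\pi)\,v^2/f^2\approx0.01$, against
$12/6\pi\approx0.6$ for three mirror generations. Full electroweak fits favor
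larger $f$, by an amount that depends on the resonances and on the flavor
sector. Within the stated uncertainties one expects a deficit of 1--3\% in
$\kappa_V$, vector resonances at 8--12 TeV, and no colored states from the
strong sector. A Higgs factory could test this range, and a lattice
determination of $f/\Lambda_K$ would remove the appeal to QCD.

In conclusion, the proposal that unification fixes the scale of electroweak
symmetry breaking can be carried over to a composite Higgs boson, and it needs
one free scale fewer than before. Within the class considered, the measured
couplings select $Sp(4)$. The theory (\ref{G}) then ties its coupling to the
others by symmetry and keeps its fermions massless by gauge invariance, so that
a scale of a few TeV follows from the running.

\end{document}
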